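\documentclass[12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{A Completeness Result for Wild Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

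\begin{abstract}
  Equivalence of topological $k$-spheres in $S^n$ is proved to be a complete
  orbit equivalence relation for $2\le k<n$, and for $k=1$ and $n\ge5$. Thus
  wild $2$-spheres in $S^3$ and wild simple closed curves in $S^5$ are exactly
  as hard to classify as arbitrary compact metric spaces.
\end{abstract}

\section{Introduction}

Let $1\le k<n$. By a \emph{$k$-knot} in $S^n$ we mean any subset homeomorphic
to $S^k$, tame or wild. Let $E_{k,n}$ be the relation that holds between two
$k$-knots when a homeomorphism of $S^n$ carries one onto the other. By the
Schoenflies theorem $E_{1,2}$ has one class. In higher dimensions there are
wild examples \cite{Alex,FoxArtin,Blank}, and a large theory has grown around
them, above all for $2$-spheres in $S^3$ \cite{BuCa,DaVe}. Kulikov \cite{Kul}
proved that $E_{1,3}$ lies strictly above the isomorphism of countable
structures with respect to Borel reducibility. Chang and Gao \cite{ChGa}
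obtained the same lower bound for compact subsets of $[0,1]^n$, $n\ge2$, up to
ambient homeomorphism. In contrast, Cantor sets in $\R^3$ and open
$3$-manifolds are classifiable by countable structures \cite{IaWe}. The obvious
upper bound for $E_{k,n}$ is the complete orbit equivalence relation, which is
also the complexity of homeomorphism of all compact metric spaces \cite{Ziel}.

We show that this upper bound is the exact complexity in all nontrivial cases,
with two possible exceptions.

\begin{Thm*}
  If $2\le k<n$, or if $k=1$ and $n\ge5$, then $E_{k,n}$ is a complete orbit
  equivalence relation.
\end{Thm*}

So every classification problem given by a Polish group action is Borel
reducible to the classification of $2$-spheres in $3$-space. The same holds for
simple closed curves in $S^5$, although all tame curves there are equivalent.
The relations $E_{1,3}$ and $E_{1,4}$ are not covered. In particular we do not
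determine the exact complexity of the relation studied in~\cite{Kul}.

The lower bound in \cite{Kul} has two separate sources: countable structures,
and knotted summands whose positions matter only up to a sequence tending to
zero. We let these interact. Theorem~\ref{thm:Forest} codes a Banach space by a
coloured forest whose roots are determined only up to an asymptotically small
error. We then turn distance from a root into a height in $S^n$, in one way for
$k\ge2$ (Theorem~\ref{thm:Spheres}) and in a quite different way for $k=1$
(Theorem~\ref{thm:Curves}).

\section{Preliminaries}

For numbers $x_j$ indexed by a countable set, $x_j\to0$ means that for each
$\e>0$ we have $|x_j|<\e$ for \emph{almost all} $j$, that is, for all but
finitely many. A family of sets is \emph{null} if the diameters tend to $0$. We
often use the fact that homeomorphisms supported in the members of a disjoint
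null family combine into one homeomorphism.

\subsection*{Borel Reductions and Banach Spaces}

For equivalence relations on standard Borel spaces, $E\le_B E'$ means that some
Borel map $f$ satisfies $xEy\iff f(x)E'f(y)$. The orbit equivalence relation of
a Borel action of a Polish group is \emph{complete} if all such relations are
Borel reducible to it; see~\cite{Gao}.

\begin{Def}
  For a sequence $b=(b_i)_{i\in\N}$ in the real space $C[0,1]$ let $V_b$ be its
  closed linear span. Let $\B$ be the Borel set of those $b$ whose terms form a
  dense subset of the closed unit ball of $V_b$, in which every term is
  repeated infinitely often, and in which $b_0=b_1=0$. Let
  $q_b\colon\ell^1\to V_b$ be the quotient map with $q_be_i=b_i$. Write
  $b\cong_\B b'$ if $V_b$ and $V_{b'}$ are linearly isometric.
\end{Def}

Such a sequence can be selected in a Borel way from each closed subspace of
$C[0,1]$, so we have the following.

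\begin{Thm}[Melleray \cite{Mel}]\label{thm:Mel}
  Every orbit equivalence relation of a Borel action of a Polish group is Borel
  reducible to $\cong_\B$. \qed
\end{Thm}

\subsection*{Recognizing the Sphere}

A space is $LC^1$ if it is locally path connected and each neighbourhood of a
point contains a smaller one whose loops contract in the first. It has the
\emph{disjoint discs property} if any two maps of the $2$-disc into it can be
approximated by maps with disjoint images.

\begin{Fact}\label{fact:Rec}
  Let $Y$ be a connected finite-dimensional compact metric space and $n\ge5$.
  \begin{enumerate}[(a)]
  \item If $Y$ is $LC^1$ and locally connected in all degrees for integral
    \v{C}ech homology (equivalently, cohomology), then $Y$ is an ANR
    \cite{Hur,New50}.
  \item If $Y$ is an ANR homology $n$-manifold with the disjoint discs property
    and with an open subset homeomorphic to $\R^n$, then $Y$ is a manifold
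    \cite{Quinn,Edw}.
  \item A closed simply connected $n$-manifold with the homology of $S^n$ is
    homeomorphic to $S^n$ \cite{New66}.
  \item The double suspension of a homology $(n-2)$-sphere is homeomorphic to
    $S^n$ \cite{Can}. \qed
  \end{enumerate}
\end{Fact}

For $n\ge5$ fix a smooth homology $(n-2)$-sphere $\Sigma$ whose fundamental
group is nontrivial and torsion-free. For $n=5$ take the Brieskorn sphere
$\Sigma(2,3,7)$. For $n>5$ remove an open ball from it, multiply by $D^{n-4}$
and take the boundary.

\subsection*{The Space of Spheres}

The $k$-knots form a Borel subset of the hyperspace of compact subsets of $S^n$
\cite{RN}, and $E_{k,n}$ is induced by the Polish group of homeomorphisms of
$S^n$. By Theorem~\ref{thm:Mel} our task is to prove
${\cong_\B}\le_B E_{k,n}$.

The \emph{singular set} of a knot is the closed set of points where it is not
locally flat. A \emph{patch} is a $k$-cell in the unit ball of $\R^n$ which
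coincides with $\R^k$ near the boundary of the ball, has boundary $S^{k-1}$, and
has a nonempty connected singular set.

\begin{Lemma}\label{lemma:Patch}
  Patches exist whenever $2\le k<n$.
\end{Lemma}
\begin{proof}
  It suffices to find a $k$-knot whose singular set is a nonempty connected
  proper subset. One then removes a ball around a flat point and applies the
  generalized Schoenflies theorem.

  For $(k,n)=(2,3)$ take the sphere of Fox and Artin with a single wild point
  \cite{FoxArtin}. By \cite{Bing} its complement is not locally simply connected
  at that point. This persists after multiplication by $\R$, so the singular set
  of its suspension is an arc, which settles $(3,4)$. For $(2,4)$ take the cone
  on a nontrivial slice knot together with a slice disc \cite{FoxMilnor}.

  For $n\ge5$ take the join $S^{k-2}*S^1\subset\Sigma*S^1\approx S^n$, where
  $S^{k-2}$ is a round sphere in a coordinate ball of $\Sigma$. It is locally
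  flat off $S^1$. Arbitrarily near any point of $S^1$ there are loops which miss
  the knot and are essential in $S^n\setminus S^1\simeq\Sigma$. In a flat chart
  such a loop could be moved, off the knot, into the normal space over a point
  not on $S^1$, and contracted there. Hence the singular set is $S^1$.
\end{proof}

\section{Coding Banach Spaces by Coloured Forests}\label{sec:Forest}

Fix a tree $T$ in which the neighbours of each vertex form a countably infinite
set with a dense cyclic order. A \emph{dart} is an oriented edge. Fix a
\emph{root dart} and call its origin the \emph{root}. Order
$\J=\{1,2,\dots\}\times\Q$ lexicographically. For $j=(m,\alpha)\in\J$ put
$m(j)=m$ and let $T_j$ be a copy of $T$ with root $r_j$. Let $M$ be the disjoint
union of the vertex sets of the $T_j$ and a further copy $A$ of $\Q$. A
\emph{colouring} is a map from the one- and two-element subsets of $M$ to $\N$.
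An \emph{isomorphism} of colourings is a permutation of $M$ carrying one to the
other.

\begin{Thm}\label{thm:Forest}
  There is a Borel assignment of colourings $\chi_b$ to $b\in\B$ with the
  following properties.
  \begin{enumerate}[(i)]
  \item Every isomorphism $\pi$ from $\chi_b$ to $\chi_{b'}$ maps each $T_j$
    isomorphically onto a tree $T_{\pi j}$ with $m(\pi j)=m(j)$. Put
    $d_j(\pi)=\dist(\pi r_j,r_{\pi j})$. If $d_j(\pi)/m(j)\to0$, then
    $b\cong_\B b'$.
  \item If $b\cong_\B b'$, then there is a \emph{good} isomorphism $\pi$. This
    means that $\pi$ is increasing on $A$ and on $\J$, preserves the cyclic
    orders, satisfies $d_j(\pi)\le1$ for all $j$, and for each $m$ takes the root
    dart of $T_{m,\alpha}$ to a root dart for almost all $\alpha$.
  \end{enumerate}
\end{Thm}

The proof is at the end of the section. We replace operators on $\ell^1$ by
power series with integer coefficients, whose truncations range over countable
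sets. The condition on $d_j(\pi)$ will be a bound on the growth of the
coefficients. Presenting the reals as a quotient of a ring of convergent integer
power series is a known device, see \cite{Har,Sch}.

Let $U$ be the group of formal series $u=1+\sum_{n\ge1}u_nz^n$, where each $u_n$
is an integer $\N\times\N$ matrix with finitely many nonzero entries. Using the
operator norm on $\ell^1$ and $u_0=1$, put
$$|u|=\sum_{n\ge0}2^{-n}\|u_n\|,\qquad |u|_m=\sum_{n<m}2^{-n}\|u_n\|.$$
These norms are submultiplicative and invariant under conjugation by permutation
matrices. The series with $|u|,|u^{-1}|<\infty$ form a separable topological
group $U^*$ under the metric $|u-v|$. Evaluation $u\mapsto u(\frac14)$ is a
continuous homomorphism from $U^*$ to the invertible operators on $\ell^1$.

For $m\ge1$ let $U_m$ be the countable group $U$ modulo $z^m$. Make
$X_m=U_m\times\N$ into a graph by joining $(u,i)$ to $(v,i)$ when
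$|u^{-1}v|_m\le2$ and $|v^{-1}u|_m\le2$. Identify $P\in S_\infty$ with the matrix
$e_i\mapsto e_{Pi}$. The group $\Gamma=U\rtimes S_\infty$ acts on $U\times\N$ by
$$(a,P)\cdot(u,i)=(aPuP^{-1},Pi),$$
and this induces an action by automorphisms on every $X_m$.

Let $X$ be the disjoint union of the $X_m$. Then \emph{$\Gamma$ is closed in the
symmetric group of $X$}. Indeed, suppose that $(a^{(l)},P_l)$ converges pointwise
to a permutation of $X$. Looking at $X_1$ we see that $P_l$ converges to a
permutation $P$. Looking at $(1,0)\in X_m$ we see that each coefficient of
$a^{(l)}$ is eventually constant, which defines $a\in U$. The limit is $(a,P)$.

For $b\in\B$ consider the open set
$$S_b=\{(u,i)\in U^*\times\N\mid \|q_b\,u(\tfrac14)e_i\|<1\},$$
which contains $(1,0)$. Fix a countable dense subset of $U^*\times\N$. List its
elements that lie in $S_b$ as $(x^b_\alpha)_{\alpha\in\Q}$, in such a way that
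each of them occurs for a dense set of indices. This can be done in a Borel way.
Let $x^b_{m,\alpha}\in X_m$ be the truncation of $x^b_\alpha$. Given $b,b'\in\B$,
$\gamma\in\Gamma$ and a permutation $\sigma$ of $\Q$, write
$$d_{m,\alpha}=\dist_{X_m}\big(\gamma x^b_{m,\alpha},\,x^{b'}_{m,\sigma\alpha}\big).$$

\begin{Prop}\label{prop:Lift}
  If $b\cong_\B b'$, then there are $\gamma$ and an increasing $\sigma$ such that
  all $d_{m,\alpha}\le1$, and for each $m$ almost all $d_{m,\alpha}$ are $0$.
\end{Prop}
\begin{proof}
  Let $g\colon V_b\to V_{b'}$ be a linear isometry. By back-and-forth find a
  permutation $P$ such that the vectors $y_i=gb_i-b'_{Pi}$ satisfy
  $\|y_i\|\le4^{-n_i}$ with $n_i\ge2$ and $n_i\to\infty$. Since $b'$ is dense in
  the unit ball, successive approximation gives
  $y_i=\sum_{n\ge n_i}4^{-n}b'_{k(i,n)}$ for suitable indices $k(i,n)$. Define
  $a_ne_{Pi}=e_{k(i,n)}$ if $n\ge n_i$, and $a_ne_{Pi}=0$ otherwise. Then
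  $a=1+\sum_{n\ge2}a_nz^n$ belongs to $U$ and $|a-1|\le\frac12$, so $a\in U^*$.
  By construction
  $$q_{b'}\,a(\tfrac14)P=g\,q_b .$$
  It follows that $\gamma=(a,P)$ maps $S_b$ homeomorphically onto $S_{b'}$.

  Now build an increasing $\sigma$ by back-and-forth. By density we can arrange
  that the pair $\alpha\mapsto\sigma\alpha$ added at stage $l\ge1$ satisfies
  $\gamma x^b_\alpha=(u,i)$ and $x^{b'}_{\sigma\alpha}=(v,i)$, where
  $|u^{-1}v-1|$ and $|v^{-1}u-1|$ are less than $2^{-l}$. Then
  $d_{m,\alpha}\le1$ for all $m$. A nonzero integer matrix has norm at least $1$,
  so $d_{m,\alpha}=0$ for $m\le l$.
\end{proof}

\begin{Prop}\label{prop:Descend}
  If there are $\gamma$ and $\sigma$ for which all $d_{m,\alpha}$ are finite and
  $d_{m,\alpha}/m\to0$ on $\J$, then $b\cong_\B b'$.
\end{Prop}
\begin{proof}
  Write $\gamma=(a,P)$, $x^b_\alpha=(u^\alpha,i_\alpha)$ and
  $x^{b'}_{\sigma\alpha}=(v^\alpha,Pi_\alpha)$. Define $h^\alpha\in U$ by
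  \begin{equation}\label{eq:h}
    v^\alpha=aPu^\alpha P^{-1}h^\alpha .
  \end{equation}
  For $n\ge1$ the coefficient of $z^n$ in $h^\alpha$ or its inverse has norm at
  most $2^{n+d_{n+1,\alpha}}$, and it vanishes if $d_{n+1,\alpha}=0$. Hence
  $h^\alpha$ and its inverse converge absolutely at $\frac14$. By \eqref{eq:h} so
  do $a$ and $a^{-1}$, and therefore $L=a(\frac14)P$ is an invertible operator on
  $\ell^1$. For almost all $\alpha$ we have $d_{m,\alpha}\le m/2$ for every $m$,
  and for fixed $m$ almost all $d_{m,\alpha}$ vanish. By dominated convergence,
  $\|h^\alpha(\frac14)-1\|\to0$.

  Apply \eqref{eq:h}, evaluated at $\frac14$, to $e_{Pi}$, and let $\alpha$ run
  through the infinitely many indices with a given value $x^b_\alpha=(u,i)$.
  Since $x^{b'}_{\sigma\alpha}\in S_{b'}$, we get in the limit
  $$\|q_{b'}Lu(\tfrac14)e_i\|\le1 .$$
  By density this holds for all $(u,i)\in S_b$.

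  Let $i\in\{0,1\}$ and let $y$ be a finitely supported vector over $\Z[\frac14]$
  whose $i$-th entry is $0$. For large $n$, the matrix $c$ whose only nonzero
  column is $ce_i=4^ny$ is integral, and $c^2=0$. So $u=1+cz^n$ lies in $U^*$ and
  $u(\frac14)e_i=e_i+y$. As $q_be_i=0$, we conclude that
  $$\|q_by\|<1\ \Longrightarrow\ \|q_{b'}L(e_i+y)\|\le1 .$$
  Taking $i=1$ and large multiples of $e_0$ for $y$ gives $q_{b'}Le_0=0$. Now
  $i=0$ gives, by density and scaling, $\|q_{b'}Ly\|\le\|q_by\|$ for all
  $y\in\ell^1$. The same argument for $\gamma^{-1}$, whose operator is $L^{-1}$,
  gives the opposite inequality. Thus $q_by\mapsto q_{b'}Ly$ is a linear isometry
  of $V_b$ onto $V_{b'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Forest}]
  We label $M$ by nonempty finite tuples from $X$. Label $A$ so that every tuple
  occurs densely. Label the vertices of $T_{m,\alpha}$ by single elements of
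  $X_m$, recursively from the root, as follows. Both ends of the root dart get
  $x^b_{m,\alpha}$. If a vertex has label $x$, then the labels of its neighbours
  are exactly the elements at distance at most $1$ from $x$, and each occurs
  densely in the cyclic order. We fix one such labelling of $T$ for each value
  at the root, so the labels depend on $b$ in a Borel way.

  The colour $\chi_b(\{v,v'\})$ records the $\Gamma$-orbit of the set of labels of
  $v$ and $v'$, whether $v=v'$, and how many of them lie in $A$. If
  $v\in T_{m,\alpha}$ and $v'\in T_{m',\alpha'}$, it also records whether
  $\alpha=\alpha'$, and the distance (possibly infinite) between $v$ and $v'$.
  There are countably many possible colours.

  (i) An isomorphism $\pi$ maps $T_{m,\alpha}$ onto $T_{m,\sigma\alpha}$ for some
  permutation $\sigma$ of $\Q$. It preserves equality of labels, so it induces a
  length-preserving permutation $\beta$ of the tuples. If $\bar x$ has length at
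  least two and $y\in X$, then some element of $\Gamma$ agrees with $\beta$ at
  both $\bar x$ and $y$. Taking for $y$ the entries of $\bar x$, we see that
  $\beta$ acts entrywise and agrees with an element of $\Gamma$ on each finite
  subset of $X$. Since $\Gamma$ is closed, $\beta$ is given by some
  $\gamma\in\Gamma$. The labelling does not increase distances, so
  $d_{m,\alpha}\le d_{(m,\alpha)}(\pi)$ and Proposition~\ref{prop:Descend}
  applies.

  (ii) Take $\gamma$ and $\sigma$ from Proposition~\ref{prop:Lift}. By
  back-and-forth there is an increasing permutation of $A$ acting on labels as
  $\gamma$ does. If $d_{m,\alpha}=0$, send the root dart of $T_{m,\alpha}$ to that
  of $T_{m,\sigma\alpha}$. Otherwise send the root to a neighbour of the root with
  label $\gamma x^b_{m,\alpha}$. A back-and-forth at each successive vertex
  extends this to an isomorphism of trees which preserves the cyclic orders and
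  acts on labels as $\gamma$ does.
\end{proof}

\section{Reducing $\cong_\B$ into $E_{k,n}$ for $k\ge2$}

\begin{Thm}\label{thm:Spheres}
  If $2\le k<n$, then ${\cong_\B}\le_B E_{k,n}$.
\end{Thm}

We first build a compact set $C_b$ in the plane, and then insert a patch at each
of its isolated points. The set consists of a grid, whose crossings carry the
colouring, and of marks whose heights measure distance from a root. As in
\cite{Ziel}, closed subsets are made recognizable by letting countable sets
accumulate on them.

Walking around a finite subtree of $T$, turning at each vertex according to the
cyclic order, puts its darts into a cyclic order. These orders are compatible,
so they order all darts of $T$ cyclically. The darts with origin on a given side
of an edge form an arc bounded by the two darts of that edge. Cut the cyclic
order so that the root dart comes first, and let $\Omega_j$ be the lexicographic
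product of $\Z$ with the darts of $T_j$. Let $\Omega$ be the linear order
consisting of $A$ followed by the $\Omega_j$, $j\in\J$. For $i=(l,e)\in\Omega_j$
let $\bar\imath\in M$ be the origin of $e$, and for $i\in A$ let $\bar\imath=i$.

Fix rationals $\e_j\in(0,1)$ with $\e_j\to0$. For $i=(l,e)\in\Omega_j$ put
$$\nu(i)=|l|+\dist(r_j,\bar\imath)+\e_j,\qquad
  w(i)=\frac{\nu(i)}{m(j)+\nu(i)},$$
and put $w(i)=\frac12$ for $i\in A$.

Choose non-overlapping closed intervals $I_i\subset[0,1]$, $i\in\Omega$, which
are ordered like $\Omega$ and have dense union. Let $a_i$ be the midpoint of
$I_i$ and $Z$ the closure of $\{a_i\mid i\in\Omega\}$. Then $Z$ is nowhere dense
and its isolated points are the $a_i$. Let $\Lambda$ be the set of points that
lie in the interior of some $I_i$ and divide it in a rational ratio. The
\emph{anchors} are the points
$$(a_i,y),\ \ y\in(\Q\cap(0,1))\cup(1+\Lambda),\qquad\text{and}\qquad
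  (x,1+a_i),\ \ x\in\Lambda .$$
Each anchor gets a \emph{rank}.
\begin{itemize}
\item The \emph{crossing} $(a_i,1+a_{i'})$ has rank
  $3+2\chi_b(\{\bar\imath,\bar\imath'\})$ if $i\ne i'$, and rank
  $4+2\chi_b(\{\bar\imath\})$ if $i=i'$.
\item The \emph{mark} $(a_i,w(i))$ has rank $2$.
\item The other anchors $(a_i,y)$ have rank $1$, and the remaining ones rank $0$.
\end{itemize}
Let $F_c$ be the closure of the set of anchors of rank at least $c$. Thus
$$F_1=Z\times[0,2],\qquad F_0=F_1\cup\big([0,1]\times(1+Z)\big).$$

Attach a straight segment, its \emph{whisker}, to each anchor. At the crossing
$(a_i,1+a_{i'})$ it points towards the upper right corner of
$I_i\times(1+I_{i'})$. At anchors of rank $1$ or $2$ it points to the right, and
at those of rank $0$ upwards. Choosing the lengths one at a time, make the
whiskers a disjoint null family, each meeting $F_0$ only at its anchor. On the
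whisker of an anchor of rank $c$ take a closed set of order type $\omega^{c+1}+1$
which ends at the anchor and omits the free end; fix this set once for each
anchor and each $c$. Let $C_b$ be the union of $F_0$ and all these sets. It is
compact, and its isolated points are dense in it.

\begin{Prop}\label{prop:Read}
  If $C_b$ and $C_{b'}$ are homeomorphic, then $b\cong_\B b'$.
\end{Prop}
\begin{proof}
  The set $F_0$ is the perfect kernel of $C_b$, and $F_c$ consists of those
  points of $F_0$ that are limits of points outside $F_0$ of Cantor--Bendixson
  rank at least $c$. So a homeomorphism $h$ respects every $F_c$. It permutes the
  open components $\{a_i\}\times[0,2]$ of $F_1$, and also the open components
  $[0,1]\times\{1+a_i\}$ of the closure of $F_0\setminus F_1$. Crossings are
  isolated in $F_2$, so their ranks are preserved. By parity the two permutations
  of $\Omega$ coincide, and they induce an isomorphism from $\chi_b$ to
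  $\chi_{b'}$. Denote all three by $\pi$.

  The mark is the only point of $F_2\setminus F_3$ on $\{a_i\}\times[0,2]$, and it
  separates the endpoint $(a_i,0)$ from the crossings. Hence
  $$h(a_i,w(i))=(a_{\pi i},w(\pi i)),\qquad h(a_i,0)=(a_{\pi i},0).$$
  Let $i_j\in\Omega_j$ be the root dart with $l=0$. Then $w(i_j)\le\e_j\to0$, so
  $w(\pi i_j)\to0$ by uniform continuity. Since $\nu(\pi i_j)\ge d_j(\pi)$, this
  gives $d_j(\pi)/m(j)\to0$, and Theorem~\ref{thm:Forest}(i) applies.
\end{proof}

\begin{Prop}\label{prop:Plane}
  If $b\cong_\B b'$, then an orientation-preserving homeomorphism of $\R^2$ takes
  $C_b$ onto $C_{b'}$.
\end{Prop}
\begin{proof}
  Let $\pi$ be a good isomorphism, and let $e_j$ be the root dart of $T_j$. Lift
  $\pi$ to an increasing permutation of $\Omega$ by sending $(l,e)\in\Omega_j$ to
  $(l,\pi e)$ if $\pi e\ge\pi e_j$, and to $(l+1,\pi e)$ otherwise. Let $\f$ be
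  the increasing homeomorphism of $\R$ which maps each $I_i$ affinely onto
  $I_{\pi i}$ and is the identity outside $[0,1]$.

  Call $(l,e)\in\Omega_j$ \emph{special} if $e$ is $e_j$, or $\pi^{-1}e_{\pi j}$,
  or a dart joining $r_j$ and $\pi^{-1}r_{\pi j}$. Divide $\Omega_j$ into
  \emph{pieces}, namely the special elements and the nonempty intervals between
  consecutive ones. On each piece $l$ is constant, and there are at most eight
  pieces for each $l$. The number $c=\nu(\pi i)-\nu(i)$ is also constant on each
  piece. We have $|c|\le3$, and $c=\e_{\pi j}-\e_j$ if $\pi e_j=e_{\pi j}$.

  For a piece $\Pi$ let $\nu_0$ be the least value of $\nu$ on it. Take the
  homeomorphism of $[0,\infty]$ which is linear on $[0,\nu_0]$ and is translation
  by $c$ on $[\nu_0,\infty]$. Conjugating it by $u\mapsto u/(m(j)+u)$ gives a
  homeomorphism $\psi_\Pi$ of $[0,1]$ which permutes the rationals and takes
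  $w(i)$ to $w(\pi i)$ for all $i\in\Pi$. From
  $\big|\frac{u}{m+u}-\frac{u'}{m+u'}\big|\le\frac{|u-u'|}{m+u}$ we get
  $$\|\psi_\Pi-\id\|_\infty\le\frac{|c|}{m(j)+\nu_0}\le\frac{|c|}{m(j)+|l|}.$$
  Because $\pi$ is good, the right side tends to $0$ as $\Pi$ ranges over the
  pieces of all the $\Omega_j$.

  Choose continuous $f_\Pi\colon\R\to[0,1]$ with disjoint supports, such that
  $f_\Pi$ is $1$ near $a_i$ for $i\in\Pi$ and $0$ near $a_i$ for $i\notin\Pi$.
  There is room for the transitions inside the intervals of the special elements.
  The series
  $$\psi_x=\id+\sum_\Pi f_\Pi(x)(\psi_\Pi-\id)$$
  converges uniformly and defines a continuous family of increasing
  homeomorphisms of $[0,1]$. Extend $\psi_x$ to $\R$ by $\psi_x(y)=1+\f(y-1)$ for
  $y\ge1$ and $\psi_x(y)=y$ for $y\le0$. Then $\Phi(x,y)=(\f(x),\psi_x(y))$ is a
  homeomorphism of the plane. It preserves $F_0$, takes anchors onto anchors of
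  the same rank, and maps an initial segment of each whisker into the
  corresponding whisker.

  The whiskers minus their anchors have disjoint neighbourhoods which form a null
  family and miss $F_0$. So we may slide points along all whiskers independently
  by one homeomorphism of the plane. Before applying $\Phi$, slide the countable
  sets into the initial segments just mentioned. After applying it, slide their
  images onto the corresponding sets of $C_{b'}$, which have the same order types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Spheres}]
  Regard $\R^2\subset\R^k\subset\R^n$. Around each isolated point $x$ of $C_b$ take
  the $n$-ball of radius $\frac13\dist(x,C_b\setminus\{x\})$. These balls form a
  disjoint null family. In each of them replace the flat $k$-disc by a translated
  and rescaled copy of one fixed patch. This turns $\R^k\cup\{\infty\}$ into a
  $k$-knot $K_b$, and $b\mapsto K_b$ is Borel.

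  The singular set of $K_b$ consists of the non-isolated points of $C_b$ and the
  singular sets of the patches. The latter are exactly its open components, and
  collapsing each of them to a point gives a copy of $C_b$. So if $K_b$ and
  $K_{b'}$ are equivalent, then $b\cong_\B b'$ by Proposition~\ref{prop:Read}.

  Conversely, let $b\cong_\B b'$ and take $\Phi$ from Proposition~\ref{prop:Plane}.
  By the Schoenflies theorem we may alter $\Phi$ in small disjoint discs so that it
  is a translation near each isolated point of $C_b$. Shrinking the patches
  radially inside their balls does not change the type of either knot. After
  corresponding patches have been shrunk to the same sufficiently small size,
  $\Phi\times\id_{\R^{n-2}}$ takes one knot onto the other.
\end{proof}

\begin{Remark}
  For $(k,n)=(2,3)$, take the closure of the side of $K_b$ on which the Fox--Artin
  patch fails to be locally simply connected. Its non-manifold points form the
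  singular set of $K_b$, and $\Phi\times\id$ preserves the sides. So the same
  proof reduces $\cong_\B$ to homeomorphism of crumpled cubes.
\end{Remark}

\section{Reducing $\cong_\B$ into $E_{1,n}$ for $n\ge5$}

\begin{Thm}\label{thm:Curves}
  If $n\ge5$, then ${\cong_\B}\le_B E_{1,n}$.
\end{Thm}

A curve has no room for a grid, so the information must now be stored in the
complement. Each vertex of each $T_j$ will give a small loop near one point of
the knot. The distance from the root will be read off from how far along the
knot one has to go before such loops become homotopic. The proof follows the
preparations, on page~\pageref{page:proof}.

\subsection*{A Height Function}

Let $D$ be the closed unit ball of $\R^{n-3}$. Let $B_0$ be a closed ball of
radius $\frac1{16}$ whose centre has norm $\frac14$. We call the balls
$B_i=4^{-i}B_0$, $i\in\N$, the \emph{children} of $D$. They lie in the disjoint
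shells $4^{-i}\{\frac18<|x|<\frac12\}$. The children of any other round ball are
defined by homothety (always with positive ratio).

\begin{Lemma}\label{lemma:Perm}
  Every permutation of the children of $D$ is realized by a homeomorphism of $D$
  which is a homothety on each child, the identity for $|x|\ge\frac12$, and a
  diffeomorphism off the centre.
\end{Lemma}
\begin{proof}
  Every permutation of $\N$ is a product of two permutations each of which
  preserves all blocks of some partition into finite intervals
  \cite[Lemma~9]{BeSh}. The shells of one block fill out a connected region of
  dimension at least $2$. By the disc theorem, a diffeomorphism supported in this
  region permutes its finitely many balls as required.
\end{proof}

For a vertex $r$ of $T_j$ let $f_r$ be the map which fixes $r$ and moves every
other vertex one step towards $r$. With $m=m(j)$, define a rooted tree $H(j,r)$
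as follows. Its \emph{nodes} of level $a$, $0\le a\le m$, are the pairs $(v,a)$
with $v$ a vertex of $T_j$, and there is one top node of level $m+1$. The parent
of $(v,a)$ is $(f_r(v),a+1)$ if $a<m$, and the top node if $a=m$. Every node of
positive level has infinitely many children.

Assign the children of $D$ bijectively to the elements of $M\sqcup\J$. Identify
the ball of $j\in\J$ with the top node of $H(j,r_j)$, and recursively identify
the children of each node of positive level with the children of its ball. For
$v\in M$ let $z_v$ be the centre of the ball of $v$. For each vertex $v$ of a
tree $T_j$ take a new index $\hat v$ and let $z_{\hat v}$ be the centre of the
node $(v,0)$. The points $z_v$ and $z_{\hat v}$ are the \emph{punctures}. Let $F$
be the closed set consisting of the centres of all nodes of positive level and of
the points not interior to any child of $D$. Let $D^*$ be the open set obtained
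from $D\setminus F$ by removing the punctures. It has one component in each child
of $D$.

Define a smooth function $\ell_0\colon D\setminus F\to[0,\frac12]$. It is $0$ on
the balls of $v\in M$ and on nodes of level $0$. In the ball of $j$ it is
$\frac12$ outside the nodes of level $m=m(j)$. In a node of level
$a\in\{1,\dots,m\}$ it equals $\frac{a-1}{2m}$ on the concentric ball of half the
radius, outside the children. From there it rises radially, by a fixed monotone
profile, to the value $\frac{a}{2m}$ near the boundary.

\begin{Prop}\label{prop:Swap}
  Let $\pi$ be a good isomorphism, and put $\pi\hat v=\widehat{\pi v}$. There is a
  homeomorphism $\f$ of $D$ such that
  \begin{enumerate}[(a)]
  \item $\f$ is the identity near $\partial D$, preserves $F$, and is a
    diffeomorphism off the centres of $D$ and of the nodes of positive level;
  \item $\f(z_i)=z_{\pi i}$ for every puncture $z_i$, and $\f$ maps the ball with
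    centre $z_i$ onto that with centre $z_{\pi i}$ by a homothety;
  \item $\ell_0\circ\f-\ell_0$ extends continuously to $D$ with value $0$ on $F$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  First permute the children of $D$ according to $\pi$. They form a null family,
  so we can then work in each of them separately. Applying Lemma~\ref{lemma:Perm}
  level by level, we can renumber the children of all nodes at will without
  changing $\ell_0$. Write $r=r_j$, $r'=\pi^{-1}r_{\pi j}$ and $m=m(j)$. Since
  $\pi$ induces an isomorphism $H(j,r')\to H(\pi j,r_{\pi j})$, nothing more is
  needed if $r'=r$.

  Otherwise $r'$ is a neighbour of $r$, and we have to convert $H(j,r)$ into
  $H(j,r')$. Let $S_a=(r,a)$ and $S'_a=(r',a)$, and let $S_{m+1}$ be the top node.
  Renumber so that $S_a$ and $S'_a$ are the first two children of $S_{a+1}$. For
  $1\le a\le m$ let $G_a\subset S_a$ and $G'_a\subset S'_a$ be the concentric balls
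  of relative radius $\frac1{32}$ and $\frac12$ respectively. The children of $S_a$
  in $G_a$ are the nodes $(v,a-1)$ with $v\ne r'$ adjacent to $r$. The children of
  $S'_a$ all lie in $G'_a$, and they are the nodes $(v,a-1)$ with $v\ne r$ adjacent
  to $r'$. The homothety from $G_a$ to $G'_a$ matches these two families of balls
  and preserves $\ell_0$.

  Join $G_a$ to $G'_a$ by an arc in the half-radius ball of $S_{a+1}$ which avoids
  $F$ and all nodes of level at most $a$ other than $S_a$ and $S'_a$. As
  $\dim D\ge2$, the $m$ sets $G_a\cup\text{arc}\cup G'_a$ can be made disjoint.
  Exchange $G_a$ and $G'_a$ by their homothety, using a diffeomorphism supported in
  a small neighbourhood of this set. Now rename the ball $S_a$ as $(r',a)$ and the
  ball $S'_a$ as $(r,a)$ for $1\le a\le m$, and let all other names travel with
  their balls. The maps $f_r$ and $f_{r'}$ differ only at $r$ and $r'$, so the
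  nesting of the balls is now $H(j,r')$.

  On the support of the $a$-th exchange, outside $G_a\cup G'_a$, the values of
  $\ell_0$ lie in $[\frac{a-1}{2m},\frac{a}{2m}]$. So $\ell_0$ has changed by at
  most $\frac1{2m}$, and only on a compact set disjoint from $F$. For each $m$ this
  happens for only finitely many $j$, which proves (c).
\end{proof}

\subsection*{A Model of the Sphere}

Let $\mu\subset\Sigma$ be an essential smooth circle with tubular neighbourhood
$\mu\times D$, and let $\Sigma^\circ$ be the closure of the complement of this
neighbourhood. Use coordinates $(s,t)$ on $[0,1]^2$ and call $t$ the
\emph{height}. Form the double suspension $Y_0\approx S^n$ from
$\Sigma\times[0,1]^2$ by collapsing $\Sigma\times\{(s,t)\}$ for $s=0,1$, and
collapsing each of the faces $t=0$ and $t=1$. The boundary of the square becomes a
simple closed curve $J$, and the face $t=0$ becomes a point $o\in J$.

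Choose continuous $\delta,\tau\colon D\to[0,\frac1{10}]$ with $\tau\le\delta$,
smooth where positive, whose zero sets are $F$ and $D\setminus D^*$ respectively.
For $x\in D^*$ put
$$\ell(x)=\ell_0(x)+\tau(x),\qquad
  R_x=[\delta(x),2\delta(x)]\times[\ell(x),\ell(x)+\tau(x)].$$
As $x$ leaves the compact subsets of $D^*$, the solid tori
$\mu\times\{x\}\times R_x$ approach $J$ and their diameters in $Y_0$ tend to $0$.
Their union is closed in $Y_0\setminus J$. We identify it with
$D^*\times\mu\times R$, where $R$ is a standard square mapped affinely onto each
$R_x$.

Let $N$ be the exterior of the trefoil, with $\partial N=\mu\times\partial R$, where
$\mu$ is the meridian and $\partial R$ the longitude. Replace
$D^*\times\mu\times R$ by $D^*\times N$; this is a fibrewise version of the familiar
satellite construction. It turns $Y_0\setminus J$ into a smooth manifold $W$. The
sets $\{x\}\times N$ are called \emph{fibres}. The identity of $\partial N$ extends
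to a homology equivalence $N\to\mu\times R$. Applying it in every fibre gives a map
$f$ from $Y=W\cup J$ to $Y_0$. As basic neighbourhoods of points of $J$ we take the
preimages of their neighbourhoods in $Y_0$. Then $Y$ is a compact metrizable space
of dimension $n$ in which $W$ is dense.

\begin{Prop}\label{prop:Sphere}
  $Y$ is homeomorphic to $S^n$.
\end{Prop}
\begin{proof}
  Call a subset of $Y$ or $Y_0$ \emph{saturated} if it contains every fibre,
  respectively solid torus, that it meets. Saturated sets $O\subset Y$ and
  $O_0\subset Y_0$ correspond to each other. Points of $J$ have arbitrarily small
  saturated neighbourhoods, both open and compact. Collapsing the fibres and the
  solid tori maps $O$ and $O_0$ properly onto the same space, and $f$ is a
  cohomology isomorphism over each point of that space. By the Leray spectral
  sequence, $f\colon O\to O_0$ is an isomorphism on \v{C}ech cohomology for open or
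  compact saturated $O$. So $Y$ is cohomologically locally connected, and for
  $y\in J$ the spaces $Y$ and $Y\setminus\{y\}$ have the cohomology of $S^n$ and of
  a point.

  \emph{Claim. Let $J'\subset J$ be dense. Each neighbourhood $O$ of a point
  $y\in J$ contains a neighbourhood $O'$ such that any two points of $O'\cap W$ are
  joined by a path in $O\cap W$, and every loop in $O'\cap W$ contracts in
  $(O\cap W)\cup\{y'\}$ for some $y'\in J'\cap O$.}

  We may assume that $O$ is saturated. Take a neighbourhood of $y$ in $Y_0$, with
  closure in $O_0$, whose part outside $J$ is $\Sigma\times Q$ for an open rectangle
  $Q$. Let $O'$ correspond to a saturated neighbourhood inside it. Let
  $O''\subset O\cap W$ correspond to the union of $\Sigma\times Q$ with the solid
  tori that meet it. This set is path connected, which gives the first assertion.

  A loop in $\Sigma^\circ\times Q$ contracts as required: move its $Q$-coordinate
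  straight to a boundary point of the square representing some $y'\in J'$. Such
  loops generate $\pi_1(\Sigma\times Q)$. By van Kampen's theorem the kernel of
  $f_*\colon\pi_1O''\to\pi_1O''_0$ is normally generated by loops in fibres, and
  $\pi_1N$ is normally generated by the meridian. It remains to treat the meridian
  of a fibre for which $R_x$ meets $Q$. We can represent it by
  $\mu\times\{(x,u)\}$ with $u\in\partial R_x\cap Q$. The centres of the rectangles
  form a closed submanifold of codimension two in $D\times(0,1)^2$. Join $(x,u)$ to
  $\partial D\times Q$ by a path in $D\times Q$ avoiding them, and push this path
  radially out of the interiors of the rectangles. Moving $\mu$ along the new path
  takes the meridian, within $O''$, into $\Sigma^\circ\times Q$. This proves the
  claim.

  By compactness the claim holds uniformly along $J$. So any loop in $Y$ is a
  uniform limit of loops in $W$, and two sufficiently close loops in $W$ are joined
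  by a small homotopy in $Y$, built square by square. Stacking such homotopies
  moves any loop into $W$ by an arbitrarily small homotopy. Together with the claim
  this shows that $Y$ is $LC^1$. The proof of the claim with $Q=(0,1)^2$ shows that
  $Y$ is simply connected. By Fact~\ref{fact:Rec}(a), $Y$ is an ANR. By the first
  paragraph it is then a homology manifold with the homology of $S^n$.

  Given a map of a disc into $Y$, triangulate the disc finely, move the
  $1$-skeleton into $W$, and refill the triangles near $J$ using the claim. The new
  image meets $J$ in a finite subset of $J'$. Do this for two maps, with disjoint
  dense sets $J'$. The images then meet only in a compact subset of the manifold
  $W$, where general position separates them. So $Y$ has the disjoint discs
  property, and Fact~\ref{fact:Rec}(b),(c) complete the proof.
\end{proof}

For $0<t\le1$ let $D^*_t=\{x\in D^*\mid\ell(x)<t\}$. Let $N^+_x$ be the fibre over
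$x$ together with the strip
$\mu\times\{x\}\times(0,\delta(x)]\times[\ell(x),\ell(x)+\tau(x)]$ to its left. Let
$W_t\subset W$ consist of the sets $N_x^+$ for $x\in D_t^*$ and of all points
outside the fibres that have height less than $t$. Then $W_1=W$. Each $W_t$
contains all points of $W$ sufficiently near $o$, and $W_t$ shrinks to $o$ as
$t\to0$.

\begin{Prop}\label{prop:Group}
  The group $\pi_1W_t$ is the free product of $\pi_1\Sigma$ and of one copy of
  $\pi_1N$ for each component of $D_t^*$, amalgamated along the infinite cyclic
  group generated by $\mu$. In particular it is torsion-free.
\end{Prop}
\begin{proof}
  The closure in $W_t$ of the complement of the sets $N_x^+$ deformation retracts to
  $\Sigma\times\{\frac12\}\times(0,t)$ by moving $s$ to $\frac12$. For a component
  $C$ of $D_t^*$, the union of the $N_x^+$ with $x\in C$ is homotopy equivalent to
  $C\times N$, and it is attached along a set equivalent to $C\times\mu$. The group
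  $\pi_1C$ maps trivially to $\pi_1\Sigma$. Now apply van Kampen's theorem.
\end{proof}

As a base point we use the contractible set
$\{*\}\times D\times[\frac12,1)\times(0,t)$, where $*\in\mu$. For $x\in D^*_t$ let
$g(x)$ be the longitude of the fibre over $x$, joined to this set by a horizontal
segment from the lower right corner of $R_x$. Its class depends only on the
component of $D_t^*$ that contains $x$. For a component $C$, let $\theta_C$ be the
homomorphism from $\pi_1W_t$ onto $\pi_1\Sigma*_\mu\pi_1N$ which abelianizes all
copies of $\pi_1N$ except that of $C$. Then
\begin{equation}\label{eq:theta}
  \theta_C(g(x))\text{ is the longitude, of infinite order, if }x\in C,
  \text{ and is trivial otherwise.}
\end{equation}
We say that a puncture \emph{belongs to} $C$ if $C$ contains a deleted
neighbourhood of it.

\subsection*{The Knots}

Let $\mathcal K$ consist of sets of four kinds: the singletons of $M$, the pairs in
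$M$, the singletons $\{\hat v\}$ and the pairs $\{v,\hat v\}$. For
$\kappa\in\mathcal K$ and $i\in\kappa$ choose $x_i^\kappa\in D^*$ in the ball with
centre $z_i$. Choose a smooth oriented circle $c_\kappa$ freely homotopic to
$\prod_{i\in\kappa}g(x^\kappa_i)$; the order of the factors does not matter. Let
it run outside the fibres, over $D^*$ where $s\le\frac12$, and not over any of the
centres excluded in Proposition~\ref{prop:Swap}(a).

If the points $x_i^\kappa$ are close enough to the punctures, then the circle and
the homotopy can be placed in any given neighbourhood of $o$. Proceeding one
$\kappa$ at a time, we arrange the following for the circles and for thin tubes
$S^1\times D^{n-1}$ around them.
\begin{itemize}
\item The distances $|x_i^\kappa-z_i|$ tend to $0$, and the homotopies converge to
  $o$.
\item The tubes lie in the interiors of disjoint flat $n$-balls in $Y$, which miss
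  $o$ and converge to it. (Put the next tube in a small coordinate ball around $o$,
  and remove from that ball a regular neighbourhood of an arc from $o$ to its
  boundary that misses the tube.)
\item There are arbitrarily small \emph{regular} $t$. This means that each tube
  either misses the closure of $W_t$ or lies, together with its homotopy, in the
  interior of $W_t$.
\end{itemize}

For an odd prime $p$, the $2$-twist-spun $(2,p)$-torus knot is a smooth $2$-knot
with group $\Z/p\rtimes\Z$, where the meridian generates $\Z$ \cite{Zee}. Spin it
$n-4$ times and let $N_p$ be the exterior of the resulting $(n-2)$-knot. It has the
same group, and $\partial N_p=S^1\times S^{n-2}$. The twist of $\partial N_p$ given
by the generator of $\pi_1SO(n-1)$ extends over $N_p$, by the argument of
\cite{Gluck}. Namely, the last spinning gives a circle action on $N_p$, and one
rotates each point through the angle assigned to it by an invariant map
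$N_p\to S^1$ extending the projection of the boundary.

Given $b\in\B$, let $p_b(\kappa)$ be an odd prime which codes the kind of $\kappa$
and, when $\kappa\subset M$, the colour $\chi_b(\kappa)$. Replace the tube around
$c_\kappa$ by a copy $N_\kappa$ of $N_{p_b(\kappa)}$, with the meridian parallel to
$c_\kappa$. This turns $Y$ and $W_t$ (for regular $t$) into spaces $Y^b$ and
$W_t^b$. Each of the flat balls becomes a simply connected acyclic manifold with
the same boundary, hence a ball by Fact~\ref{fact:Rec}(c) and the generalized
Schoenflies theorem. For each $\kappa$ and each prime fix a homeomorphism onto the
original ball which is the identity on the boundary. These combine into a
homeomorphism $Y^b\to Y\approx S^n$. Let $K_b$ be the image of $J$. As the balls
form a null family, $K_b$ depends continuously on $\chi_b$.

\begin{Prop}\label{prop:Equiv}
  If $b\cong_\B b'$, then $K_b$ and $K_{b'}$ are equivalent.
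\end{Prop}
\begin{proof}
  Take a good isomorphism $\pi$ and the map $\f$ of Proposition~\ref{prop:Swap}. We
  define homeomorphisms $\eta_x$ of the square, $x\in D$, in two steps.

  For $x\in D^*$, first move $t$ by an increasing diffeomorphism of $[0,1]$ which
  takes the vertical side of $R_x$ affinely onto that of $R_{\f(x)}$. Do so for
  $\delta(x)\le s\le2\delta(x)$, and taper it to the identity outside
  $\delta(x)/2\le s\le3\delta(x)$. Then, for $x\notin F$, move $s$ by a
  diffeomorphism supported in $[0,\frac12]$ which takes $[\delta(x),2\delta(x)]$
  affinely onto $[\delta(\f x),2\delta(\f x)]$. In the first step the displacements
  of the endpoints tend to $0$ as $x$ approaches $D\setminus D^*$, by
  Proposition~\ref{prop:Swap}(b),(c). In the second step they tend to $0$ as $x$
  approaches $F$. So both moves can be chosen smooth in $x$ and converging uniformly
  to the identity at these sets, where we define them to be the identity.

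  Thus $\eta_x$ depends continuously on $x\in D$, preserves each side of the square,
  and is the identity where $s=0$, where $s\ge\frac12$, and for $x\in F$. The map
  $(y,x,u)\mapsto(y,\f(x),\eta_x(u))$ on $\mu\times D\times[0,1]^2$, extended by the
  identity, induces a homeomorphism of $Y_0$ fixing $J$ pointwise. On
  $D^*\times\mu\times R$ it is $\f\times\id$. So it defines an orientation-preserving
  homeomorphism $h$ of $(Y,J)$, which is a diffeomorphism near every $c_\kappa$.

  The loop $h(g(x_i^\kappa))$ is a longitude over $\f(x_i^\kappa)$. This point is
  joined to $x^{\pi\kappa}_{\pi i}$ in a deleted ball around $z_{\pi i}$ whose radius
  tends to $0$ with $\kappa$. On these balls $\ell=\tau$ tends to $0$ uniformly.
  Hence $h(c_\kappa)$ is homotopic to $c_{\pi\kappa}$ in $W$, by homotopies that
  converge to $o$ and so form a locally finite family in $W$. Perturb $h$ so that the
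  two families of circles are disjoint. Since $n\ge5$, general position turns the
  homotopies into disjoint smoothly embedded annuli. Sliding along them, in disjoint
  neighbourhoods converging to $o$, we achieve $h(c_\kappa)=c_{\pi\kappa}$ as
  oriented circles.

  By uniqueness of tubular neighbourhoods, we may further assume that $h$ maps each
  tube onto the corresponding tube, and does so in positively oriented coordinates by
  the identity or by the twist. Both extend over the knot exteriors, and
  $p_b(\kappa)=p_{b'}(\pi\kappa)$. We obtain a homeomorphism
  $(Y^b,J)\to(Y^{b'},J)$.
\end{proof}

\begin{Prop}\label{prop:NonEquiv}
  If $K_b$ and $K_{b'}$ are equivalent, then $b\cong_\B b'$.
\end{Prop}
\begin{proof}
  Let $h\colon(Y^b,J)\to(Y^{b'},J)$ be a homeomorphism. For regular $t$, including
  $t=1$, the group $\pi_1W_t^b$ is obtained from the torsion-free group $\pi_1W_t$ by
  amalgamating the groups $\pi_1N_\kappa=\Z/p_b(\kappa)\rtimes\Z$, for
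  $c_\kappa\subset W_t$, along the subgroups $\langle c_\kappa\rangle$. These
  subgroups are infinite cyclic by \eqref{eq:theta}. So a nontrivial finite subgroup
  fixes exactly one vertex of the Bass--Serre tree. It is therefore conjugate to
  exactly one of the groups $\Z/p_b(\kappa)$, whose normalizer is $\pi_1N_\kappa$.
  Killing all torsion gives back $\pi_1W_t$.

  \emph{Recovering the colouring.} Take $t=1$. By the above, $h$ induces a
  permutation $\kappa\mapsto\kappa'$ of $\mathcal K$ with
  $p_b(\kappa)=p_{b'}(\kappa')$, and an automorphism of $\pi_1W$ taking each
  $c_\kappa$ to a conjugate of $c_{\kappa'}^{\pm1}$. Define a permutation $\pi$ of $M$
  by $\{v\}'=\{\pi v\}$. The class $c_\kappa$ lies in the normal closure of the
  $c_{\{i\}}$, $i\in\kappa$, so $c_{\kappa'}$ lies in that of the $c_{\{i\}'}$. If $C$
  is the component of $D^*$ in the ball of $u\in M$, then $\theta_C$ kills exactly
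  those circles whose index set does not contain $u$. Hence
  $\kappa'\cap M\subset\pi[\kappa\cap M]$. Since kinds are preserved,
  $$\{u,v\}'=\{\pi u,\pi v\}\quad\text{and}\quad
    \{v,\hat v\}'=\{\pi v,\widehat{\pi v}\}.$$
  In particular $\pi$ is an isomorphism from $\chi_b$ to $\chi_{b'}$.

  \emph{Localizing at $o$.} The splitting along $\langle c_{\kappa'}\rangle$ shows
  that a loop missing $N_{\kappa'}$ is not conjugate to a nontrivial torsion element
  of $\pi_1N_{\kappa'}$. So $h[N_\kappa]$ meets $N_{\kappa'}$, and it follows that
  $h(o)=o$. Fix a regular $t<\frac12$ and choose a regular $t_0$ with
  $h[W^b_{t_0}]\subset W_t^{b'}$. Suppose $c_\kappa\subset W_{t_0}$. The image of
  $\Z/p_b(\kappa)$ in $\pi_1W_t^{b'}$ is a nontrivial finite subgroup. Passing to
  $\pi_1W_1^{b'}$, we see that the knot exterior it belongs to is $N_{\kappa'}$.
  Taking normalizers, $\pi_1N_\kappa$ is mapped into a conjugate of
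  $\pi_1N_{\kappa'}$ in $\pi_1W^{b'}_t$. It is mapped onto this conjugate, because
  that is so in $\pi_1W_1^{b'}$. Killing torsion, we get a homomorphism
  $\bar h\colon\pi_1W_{t_0}\to\pi_1W_t$ such that
  \begin{equation}\label{eq:local}
    \bar h(c_\kappa)\text{ is conjugate to }c_{\kappa'}^{\pm1}
    \text{ whenever }c_\kappa\subset W_{t_0}.
  \end{equation}

  \emph{Recovering the roots.} In each $T_j$ take $v_0=r_j$ and two of its neighbours
  $v_1,v_2$. The three nodes $(v_e,0)$ are children of $(r_j,1)$, and $\ell=\tau$ on
  the half-radius ball of that node. For almost all $j$ we have $\tau<t_0$ on the
  ball of $j$, and the circles $c_{\{v_e\}}$ and $c_{\{v_e,\hat v_e\}}$ lie in
  $W_{t_0}$. Consider such a $j$. The three punctures $z_{\hat v_e}$ belong to one
  component of $D^*_{t_0}$; let $g\in\pi_1W_{t_0}$ be its longitude.

  Let $C$ be the component of $D_t^*$ to which $z_{\widehat{\pi v_0}}$ belongs. By
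  \eqref{eq:theta} and \eqref{eq:local}, $\theta_C\bar h$ kills each $c_{\{v_e\}}$.
  Therefore $\theta_C\bar h(c_{\{v_e,\hat v_e\}})$ is conjugate to
  $\theta_C\bar h(g)$ for $e=0,1,2$. By \eqref{eq:theta} and \eqref{eq:local} again,
  it is nontrivial if and only if $z_{\widehat{\pi v_e}}$ belongs to $C$. This holds
  for $e=0$, hence for all three.

  Let $m=m(j)$ and $a=\lceil2mt\rceil\le m$. On the boundary of a node of level $a$
  in $H(\pi j,r_{\pi j})$ we have $\ell\ge\frac a{2m}\ge t$, so $C$ lies in a single
  such node. Thus $a$ steps towards $r_{\pi j}$ bring $\pi v_0$, $\pi v_1$ and
  $\pi v_2$ to the same vertex. The first is at distance $d_j(\pi)$ from $r_{\pi j}$,
  and at least one of the other two is at distance $d_j(\pi)+1$. Two such vertices
  come together only when both have reached the root. So $d_j(\pi)\le a-1<2mt$ for
  almost all $j$. As $t$ can be arbitrarily small, $d_j(\pi)/m(j)\to0$, and
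  Theorem~\ref{thm:Forest}(i) gives $b\cong_\B b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Curves}]\label{page:proof}
  The map $b\mapsto K_b$ is Borel, and it is a reduction by
  Propositions~\ref{prop:Equiv} and~\ref{prop:NonEquiv}.
\end{proof}

Theorems~\ref{thm:Mel}, \ref{thm:Spheres} and~\ref{thm:Curves} together give the
theorem of the introduction.

\begin{Remark}
  The restriction $n\ge5$ for curves is not only due to Fact~\ref{fact:Rec}. The
  exchanges in Proposition~\ref{prop:Swap} need two dimensions in $D$, and the fibre
  $N$ needs three more. Whether $E_{1,3}$ and $E_{1,4}$ are complete remains open.
\end{Remark}

\end{document}
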